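# The twisted Burau formula by collapsing the link exterior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short elementary proof of Conway's formula for the twisted torsion of a closed colored braid. The exterior of a closed braid is swept out by a disc with holes rotating about the braid axis. Enlarging the holes reduces it to a 2-complex whose boundary matrices contain the two matrices of the formula as blocks. The formula is then the definition of torsion.

## 1. Introduction

Let $\beta\in B_c$ be a braid on $n\ge1$ strands whose top and bottom are both colored by $c=(c_1,\dots,c_n)$, with $c_i\in\{1,\dots,\mu\}$. Let $X$ be the exterior of its closure $\hat\beta\subset S^3$. Let $F_n=\langle x_1,\dots,x_n\rangle$ be the fundamental group of the punctured disc. As in [8, §2.2], $R$ is an integral domain. The twisted torsion $\tau^\rho$ and the reduced twisted Burau matrix $\overline{\mathcal B}_\rho$ are recalled in §2.

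**Theorem** (Conway [8, Theorem 3.15]). *If $\rho\colon F_n\to GL_k(R)$ factors through $\pi_1(X)$, then*

$$
\tau^\rho(\hat\beta)\,\det\big(\rho(x_1\cdots x_n)\,t_{c_1}\cdots t_{c_n}-I_k\big)
=\pm\, d\;t_1^{m_1}\cdots t_\mu^{m_\mu}\,\det\big(\overline{\mathcal B}_\rho(\beta)-I_{(n-1)k}\big)
$$

*for some $d\in\det\rho(\pi_1(X))$ and $m_i\in\mathbb Z$.*

### Previous proofs

The untwisted cases are due to Burau [5] and Birman [4]. Conway, following Morton [12], adds the braid axis to the link and gives it a new variable. He computes the torsion of the larger link using van Kampen's theorem and the theorems of Wada [15] and Kitano [9]. He then removes the axis using excision, a long exact sequence, an acyclicity lemma, multiplicativity of torsion and specialization of the new variable.

The shortest later arguments I know start from Artin's presentation of the link group, rewritten in the generators $g_i=x_1\cdots x_i$:

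$$
\langle\, g_1,\dots,g_n \mid g_i\beta=g_i,\ \ 1\le i<n\,\rangle. \tag{1}
$$

The formula is easy to read off from the 2-complex $K$ of this presentation. The substance of the theorem is that $K$ has the same torsion as $X$, with the stated ambiguity. This point has been handled as follows.

- Takano [13, proof of Theorem 4.8] computes Wada's invariant from (1). He relies on Wada's theorem that it is independent of the presentation. This gives the formula for Wada's invariant, over a unique factorization domain and up to an arbitrary unit. For $\rho$ into $SL_k(\mathbb C)$, it allows any nonzero scalar where Conway allows a sign. To reach the full theorem this way, one must also connect (1) to a Wirtinger presentation by Wada's strong Tietze moves, and then use Kitano's theorem.
- Ben Aribi and Conway [2, Lemma 3.4 and Theorem 4.9], proving the $L^2$ analogue, show that $X$ is simple homotopy equivalent to $K$ when the link is not split. They use asphericity of $X$, vanishing of its $L^2$-Betti numbers, an asphericity criterion of Hillman, and vanishing of the Whitehead group. Split links need a separate argument. Ben Aribi's extension [1] returns to the axis and to gluing formulas.
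- McPhail-Snyder [10, Theorem 5.15] gives an $SL_2(\mathbb C)$ version, taking the cell structure of the complement from the braid presentation.

### What is new

We replace the whole passage from the link to $K$ by an explicit collapse, valid for every braid. The resulting proof gives the theorem at full strength, including split links and vanishing torsion. It uses no presentation theorem for link groups, no Tietze moves, no theorem of Wada or Kitano, no gluing formula, no asphericity and no Whitehead groups.

We quote only the two facts needed to state the theorem: a braid is described by an isotopy of the disc, and torsion is well defined.

The complex $K$ and the final determinant computation are known from the works above. The open book about the axis and Whitehead's elementary moves are classical. For the ordinary homotopy type of a link complement in terms of the braid action, see also [3]. The contribution here is the direct proof.

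## 2. Definitions

### The disc and the braid

Let $D\subset\mathbb C$ be the unit disc, $A=\partial D$, and $z\in A$ the base point. Let $P$ be $D$ with $n$ small open discs, the *holes*, removed around the punctures $p_1,\dots,p_n$. Then $\pi_1(P,z)=F_n$.

Represent $g_i=x_1\cdots x_i$ by a simple loop enclosing the first $i$ holes. Choose these loops to meet only at $z$, **with $g_n=A$**. One may picture nested circles tangent at $z$, with one hole in the innermost disc and one in each crescent. Their union $\Gamma$ is a wedge of $n$ circles and a deformation retract of $P$.

The strands of $\beta$ are the curves $s\mapsto(h_s(p_i),s)$ for an isotopy $h_s$ of $D$ that fixes $A$ pointwise and starts at the identity [4]. We may assume that $h=h_1$ preserves $P$. We take $h$, the holes and all curves to be piecewise linear for some PL structure on $D$. The action of $\beta$ on $F_n$ is $h_*$.

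Let $w_i$ be an edge loop in $\Gamma$ spelling $g_i\beta$. Thus $w_i$ is homotopic to $h(g_i)$ in $P$, relative to $z$. The complex of (1) is

$$
K=\Gamma\cup E_1\cup\dots\cup E_{n-1},
$$

where the 2-cell $E_i$ is attached along $w_ig_i^{-1}$.

### The Burau matrix

Let $\mathbb F$ be the fraction field of $R[t_1^{\pm1},\dots,t_\mu^{\pm1}]$. Let $\psi$ be the homomorphism on $\pi_1(X)$ sending each meridian $x_i$ to $t_{c_i}$. Put

$$
\Phi(\gamma)=\psi(\gamma)\rho(\gamma)\in GL_k(\mathbb F),
$$

and extend $\Phi$ linearly to group rings. Matrices act on row vectors.

Fix a lift $\tilde z$ of $z$ to the universal cover of $\Gamma$, and lift all loops starting at $\tilde z$. As 1-chains,

$$
\tilde w_i=\sum_{j=1}^n J_{ij}\,\tilde g_j,\qquad J_{ij}\in\mathbb Z[F_n]. \tag{2}
$$

In Fox's notation, $J_{ij}=\partial(g_i\beta)/\partial g_j$. So $(\Phi(J_{ij}))$ is the matrix, in the basis given by the $\tilde g_j$, of the map induced by $h$ on the twisted first homology of $(P,z)$. The reduced twisted Burau matrix is by definition its upper left block [8, §3.2]:

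$$
\overline{\mathcal B}=\overline{\mathcal B}_\rho(\beta)=\big(\Phi(J_{ij})\big)_{1\le i,j\le n-1}.
$$

### Torsion

Let $Y$ be a finite connected CW complex with a representation $\Phi\colon\pi_1(Y)\to GL_k(\mathbb F)$. Put

$$
C_q(Y)=\mathbb F^k\otimes_{\mathbb Z[\pi_1(Y)]}C_q(\widetilde Y).
$$

Choosing an oriented lift of each cell gives a basis $\mathbf e_q$ of $C_q(Y)$, with $k$ vectors for each $q$-cell.

If $C_*(Y)$ is not acyclic, set $\tau(Y)=0$. Otherwise choose families $\mathbf b_q\subset C_q(Y)$ that $\partial$ carries to bases of $\partial C_q(Y)$, and set

$$
\tau(Y)=\prod_q\,[\,\partial\mathbf b_{q+1},\mathbf b_q\,/\,\mathbf e_q\,]^{(-1)^{q+1}}. \tag{3}
$$

The bracket is the determinant of the listed vectors in the basis $\mathbf e_q$.

Write $\doteq$ for equality up to a factor $\pm\det\Phi(\gamma)$ with $\gamma\in\pi_1(Y)$. Up to $\doteq$, the torsion is independent of all choices, including the CW structure [6, 11, 14]. By definition, $\tau^\rho(\hat\beta)=\tau(X)$.

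### Two elementary moves

The following moves of Whitehead (see [7]) preserve the homotopy type and, up to $\doteq$, the torsion. We include the reasons.

**(a) Collapsing a cell $e$ through a free face $e'$,** that is, deleting both cells. Choose lifts with $\partial\tilde e=\tilde e'+(\text{other cells})$. A collapse is a deformation retraction, so acyclicity is unaffected. Given families $\mathbf b_q$ for the smaller complex, add to them the $k$ basis vectors of $e$. Two matrices in (3) become block triangular with a new diagonal block $I_k$, so (3) changes at most by a sign.

**(b) Homotoping the attaching loop of a 2-cell** within the rest of a 2-complex. Attach both the old and the new 2-cell. Then attach a 3-cell $D^2\times[0,1]$, with its ends on these two cells and its side along the homotopy. Either 2-cell is a free face of the 3-cell, so (a) applies twice.

## 3. The proof

**Proposition.** *The exterior $X$ can be reduced to $K$ by moves (a) and (b) and the removal of a subdivision, keeping $\Gamma$ fixed. Hence the identity of $\Gamma$ identifies $\pi_1(X)$ with $\pi_1(K)$, and $\tau(X)\doteq\tau(K)$.*

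*Proof.* The map $D\times[0,1]\to S^3\subset\mathbb C^2$ given by

$$
(x,s)\longmapsto\Big(h_s(x),\ \sqrt{1-|h_s(x)|^2}\;e^{2\pi i s}\Big)
$$

rotates the disc once about its boundary, the braid axis. The punctures trace out $\hat\beta$, and the holes trace out a tubular neighborhood of it. Reading off which points are identified gives

$$
X=P\times[0,1]\,\big/\sim,\qquad (x,1)\sim(h(x),0),\qquad (a,s)\sim(a,0)\ \text{ for } a\in A. \tag{4}
$$

As a set, $X$ is the disjoint union of the page $P=P\times\{0\}$ and the product $(P\setminus A)\times(0,1)$.

*Cells.* Each of the $n$ components of $P\setminus\Gamma$ is a half-open annulus around one hole. Divide the rim of the $i$-th hole into a vertex $v_i$ and an edge $\ell_i$. Join $v_i$ to $z$ by an edge $a_i$ across the annulus. The rest of the annulus is a 2-cell $f_i$, whose boundary runs exactly once over $\ell_i$. So $P$ collapses to $\Gamma$ by deleting the pairs

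$$
(f_i,\ell_i),\quad\text{then}\quad(a_i,v_i)\qquad(1\le i\le n). \tag{5}
$$

Subdivide the page $P\times\{0\}$ so that the images under $h$ of the closed cells of $P$ are subcomplexes. Add the cells $e\times(0,1)$, where $e$ runs over the original cells of $P$ outside $A$. By (4), this is a CW structure on $X$.

*Collapse outside the page.* The cells $e\times(0,1)$ have the same incidences among themselves as the cells $e$, and the rest of their boundaries lies in the page. So the pairs (5), multiplied by $(0,1)$, can be collapsed in $X$. What remains is the page together with the 2-cells

$$
g_i\times(0,1),\qquad 1\le i<n.
$$

There is no such cell for $g_n$, because $g_n$ is the axis. By (4), the square $g_i\times[0,1]$ has bottom $g_i$, top $h(g_i)$, and both vertical sides at $z$. It is therefore attached along $h(g_i)g_i^{-1}$.

*Collapse the page.* By (b), change these attaching loops to $w_ig_i^{-1}$. They now lie in $\Gamma$. We may therefore return to the original cells of the page and perform the collapses (5) there. The result is $K$. $\square$

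*Proof of the Theorem.* We compute $\tau(K)$ from (3). Lift $E_i$ so that its two sides, $w_i$ and $g_i$, start at $\tilde z$. By (2),

$$
\partial\tilde E_i=\tilde w_i-\tilde g_i=\sum_{j=1}^n(J_{ij}-\delta_{ij})\,\tilde g_j,
\qquad
\partial\tilde g_n=(g_n-1)\,\tilde z.
$$

Take $\mathbf b_2=\mathbf e_2$, let $\mathbf b_1$ consist of the $k$ basis vectors of the axis $g_n$, and let $\mathbf b_0$ be empty. The families $(\partial\mathbf b_2,\mathbf b_1)$ in $C_1(K)$ and $\partial\mathbf b_1$ in $C_0(K)$ have the square matrices

$$
M=\begin{pmatrix}\overline{\mathcal B}-I_{(n-1)k}&*\\0&I_k\end{pmatrix},
\qquad
N=\Phi(g_n)-I_k=\rho(x_1\cdots x_n)\,t_{c_1}\cdots t_{c_n}-I_k.
$$

The polynomial $\det N$ has constant term $(-1)^k$, so $N$ is invertible over $\mathbb F$. Hence $\partial_1$ is onto, and $C_1(K)=\ker\partial_1\oplus\operatorname{span}(\mathbf b_1)$. The complex is therefore acyclic exactly when $\partial\mathbf b_2$ is a basis of $\ker\partial_1$, that is, exactly when $\det M\neq0$. In that case (3) reads

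$$
\tau(K)=\frac{\det M}{\det N}=\frac{\det(\overline{\mathcal B}-I_{(n-1)k})}{\det N}.
$$

Otherwise both sides of this equation are zero. So in all cases the Proposition gives

$$
\tau^\rho(\hat\beta)\,\det N=\pm\det\Phi(\gamma)\,\det(\overline{\mathcal B}-I_{(n-1)k})
$$

for some $\gamma\in\pi_1(X)$. Finally, $\det\Phi(\gamma)=\det\rho(\gamma)\cdot\psi(\gamma)^k$ has the required form $d\,t_1^{m_1}\cdots t_\mu^{m_\mu}$. The argument includes $n=1$, where $K$ is a circle and the empty determinant is $1$. $\square$

## 4. Remarks

**By-products.** The Proposition proves Artin's presentation (1) instead of assuming it. It also shows that $X$ is simple homotopy equivalent to $K$ for every braid, whether or not the closure is split. The torsion computation uses only the invertibility of $N$. Therefore

$$
\tau(X)\doteq\frac{\det(\overline{\mathcal B}-I_{(n-1)k})}{\det(\Phi(g_n)-I_k)}
$$

holds for every representation $\Phi$ of $\pi_1(X)$, over any field, for which $1$ is not an eigenvalue of $\Phi(g_n)$.

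**Two examples.** For $\beta=\sigma_1^3\in B_2$ we have $w_1=g_2^2g_1^{-1}g_2^{-1}$, so $J_{11}=-g_2^2g_1^{-1}$. With $\rho$ trivial of rank one, $\overline{\mathcal B}=-t^3$ and

$$
\tau\doteq\frac{t^3+1}{t^2-1}=\frac{t^2-t+1}{t-1},
$$

the torsion of the trefoil. For the trivial braid with $n\ge2$, the complex $K$ has the homotopy type of a wedge of $n$ circles and $n-1$ two-spheres, as the unlink exterior does. Here $\overline{\mathcal B}=I$, and both sides of the formula vanish.
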